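\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{constr}[subsubsection]{Construction}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem*{defn*}{Definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Spt}{\mathrm{Spt}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\ex}{\mathrm{ex}}
\DeclareMathOperator{\K}{K}
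\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\Tor}{Tor}

\title{A short proof of categorical Milnor excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the categorical Milnor excision theorem of Bachmann, Khan, Ravi and Sosnilo.
Both the theorem and its pro-version follow from one computation, which exhibits the base change transformation as a map of mapping spectra out of a Verdier quotient.
In the pro-version we need no boundedness hypothesis, and we obtain a weakly cartesian square.
An example with noetherian commutative rings shows that the word ``weakly'', absent from the original statement, is necessary.
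\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $A \to B$ be a ring homomorphism which maps an ideal $I$ isomorphically onto an ideal $J$.
Land and Tamme \cite{LT} showed that nonconnective K-theory takes the Milnor square
\[ \begin{tikzcd}
  A \ar{r}\ar{d} & A/I \ar{d} \\
  B \ar{r} & B/J
\end{tikzcd} \]
to a cartesian square when $\Tor_i^A(A/I,B)=0$ for $i>0$.
When the pro-groups $\{\Tor_i^A(A/I^n,B)\}_n$ vanish for $i>0$, they showed that the powers of $I$ and $J$ give a \emph{weakly cartesian} square of pro-spectra.
This means that the cofibres $F_n$ of the maps from the initial corner to the pullback satisfy $\{\tau_{\le k}F_n\}_n \simeq 0$ in $\Pro(\Spt)$ for every $k$.
Such a square has a Mayer--Vietoris sequence of pro-groups.

Bachmann, Khan, Ravi and Sosnilo \cite[Thm.~A]{BKRS} extended these results from rings to stable $\infty$-categories.
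The purpose of this note is to give a simpler proof of their theorem.
We use their terminology.

\begin{defn*}
Consider a commutative square $\Delta$ of presentable stable $\infty$-categories and colimit-preserving functors
\[ \begin{tikzcd}
  \sA \ar{r}{f^*}\ar{d}{p^*} & \sB \ar{d}{q^*} \\
  \sA' \ar{r}{g^*} & \sB'.
\end{tikzcd} \]
Write $p_*$, $q_*$ for the right adjoints and $\varepsilon : p^*p_* \to \mathrm{id}$ for the counit.
\begin{enumerate}
\item
The square \emph{satisfies base change} if the adjoint $f^*p_* \to q_*g^*$ of the following transformation is invertible:
\[ \ex : q^*f^*p_* \simeq g^*p^*p_* \xrightarrow{g^*\varepsilon} g^*. \]

\item
Suppose the four corners are compactly generated.
Then $\Delta$ is a \emph{Milnor square} if $\sA \to \sA'\times_{\sB'}\sB$ is fully faithful, all four functors preserve compact objects, and the image of each generates its target.

\item
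A cofiltered system $\{\Delta_n\}_n$ \emph{satisfies pro-base change} if it is isomorphic, as a square of pro-objects, to a system of squares which satisfy base change.
The latter need not be Milnor squares.

\item
A cofiltered system $\{\Delta_n\}_n$ is \emph{projectively generated} by objects $A_n^\alpha \in \sA_n$, indexed by $\alpha$ in a set $S$ and compatible with the transition functors, if the following holds \cite[3.5.6, 3.5.8]{BKRS}.
In each corner $\sD$ of $\Delta_n$, the images of the $A_n^\alpha$ are compact generators.
They are projective in the subcategory $\sD_{\ge0}$ which they generate under colimits and extensions.
The right adjoints of the functors in the system preserve these subcategories.
\end{enumerate}
\end{defn*}

\begin{thmX}[Categorical Milnor excision]\label{thm:main}\leavevmode
\begin{enumerate}
\item
If $\Delta$ is a Milnor square satisfying base change, then $E(\Delta)$ is cartesian for every localizing invariant $E$.

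\item
Let $\{\Delta_n\}_n$ be a projectively generated cofiltered system of Milnor squares satisfying pro-base change.
Then $\{\K(\Delta_n)\}_n$ is weakly cartesian.

\item
In the situation of \textup{(ii)}, suppose that for some integer $k$ all the spectra
\begin{equation}\label{eq:entries}\tag{$*$}
  \map_{\sB_n}(f^*A_n^\alpha,\, f^*p_*p^*A_n^\beta),
  \qquad
  \map_{\sB'_n}(q^*f^*A_n^\alpha,\, g^*p^*A_n^\beta)
\end{equation}
are $k$-truncated.
Then $\{E(\Delta_n)\}_n$ is a cartesian square of pro-objects for every localizing invariant $E$.
\end{enumerate}
\end{thmX}

Part (i) is exactly \cite[Thms.~A(i), 3.4.3]{BKRS}.
Part (ii) differs from \cite[Thms.~A(ii), 3.5.11]{BKRS} in two ways.
That statement has a boundedness hypothesis on the second family in \eqref{eq:entries}, which we do not need.
It also asserts that the square is cartesian in $\Pro(\Spt)$, and similarly for every localizing invariant.
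We do not prove this stronger conclusion, because it is false.

\begin{thmX}\label{thm:counter}
Let $B = \bQ[t,x]/(x^2)$ and let $A \subseteq B$ be the subalgebra generated by $t$ and $tx$.
Let $\Delta_n$, for $n\ge1$, be the square of derived $\infty$-categories of the rings
\[ \begin{tikzcd}
  A \ar{r}\ar{d} & A/t^nB \ar{d} \\
  B \ar{r} & B/t^nB.
\end{tikzcd} \]
Then $\{\Delta_n\}_n$ satisfies all the hypotheses of \cite[Thm.~3.5.11]{BKRS}, but $\{\K(\Delta_n)\}_n$ is not cartesian in $\Pro(\Spt)$.
For the localizing invariant $E = \bigoplus_{s\in\bZ}\Sigma^s\K$, the square $\{E(\Delta_n)\}_n$ is not even weakly cartesian.
\end{thmX}

\begin{rem*}
Thus the pro-statement of \cite{BKRS} has to be read in the weak sense, which is the one used in \cite{LT} and \cite{KST}.
Theorem~\ref{thm:main} contains all of \cite[Thm.~A]{BKRS} in that reading.
Part (iii) gives a boundedness hypothesis under which the strong conclusion does hold.
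We do not revisit the applications to algebraic stacks.
\end{rem*}

\subsection*{Outline}

Section~\ref{sec:excision} proves Theorem~\ref{thm:main}(i).
The failure of excision is measured by a functor $b : \sQ \to \sB'$, where $\sQ$ is a quotient of a category glued from $\sA'$ and $\sB$.
Each generator of $\sQ$ has one representative in $\sA'$ and another in $\sB$.
To compute a mapping spectrum, we represent the source in $\sB$ and the target in $\sA'$.
With this choice, $b$ acts by the base change transformation itself (Proposition~\ref{prop:key}).
Section~\ref{sec:pro} deduces parts (ii) and (iii) from the naturality of this computation.
Section~\ref{sec:counter} proves Theorem~\ref{thm:counter} and is independent of the rest.

\subsection*{Related work}

The use of the oriented fibre product, and Lemma~\ref{lem:defect}, are due to Tamme \cite{Tamme}.
The quotient $\sQ$ is the $\odot$-construction of Land and Tamme \cite{LT}; see \cite{BKRS,BL,LT2} for generalizations.
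They identify the $\odot$-ring with a relative tensor product, which is the case of rings in Proposition~\ref{prop:key}.
The idea of proving pro-excision by truncating the $\odot$-ring is also theirs, and Lemma~\ref{lem:trunc} adapts \cite[Lem.~2.28]{LT} to many objects.

Our simplification lies in the analysis of $b$.
In \cite[\S\S3.1--3.3]{BKRS} both source and target are represented in $\sB$.
The answer then involves the right adjoint of the embedding of $\sA$ and the fibres of three unit maps.
It is converted into base change for an auxiliary square, which is compared with $\Delta$ by a calculus of ``adjustments''.
Proposition~\ref{prop:key} replaces these steps.
For the pro-statement we dispense with the t-structure on $\sQ$, the embedding into modules over the endomorphisms of an infinite sum, and the lemma on colocalizations of pro-equivalences \cite[3.5.12, 3.5.5, 3.5.4]{BKRS}.
No excision theorem from these papers is used in our proof.

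\subsection*{Notation and conventions}

We write $\map$ for mapping spectra.
A family of objects \emph{generates} a presentable stable $\infty$-category if it lies in no proper stable subcategory closed under colimits.
As in \cite{BKRS}, pro-objects are formed with respect to colimit-preserving functors whose right adjoints preserve filtered colimits.
Between compactly generated categories, these are the ones that preserve compact objects.

A \emph{localizing invariant} $E$ is a functor from small idempotent-complete stable $\infty$-categories to a stable $\infty$-category which takes exact sequences to cofibre sequences.
It need not preserve filtered colimits.
For $\sD$ compactly generated, $E(\sD)$ means $E(\sD^\omega)$.

\section{Categorical Milnor excision}\label{sec:excision}

Throughout this section $\Delta$ is a Milnor square.

\subsection{The oriented fibre product}

We first recall the standard setup.

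\begin{constr}
Let $\sC$ be the $\infty$-category of triples $W = (X',Y,\theta)$ with $X'\in\sA'$, $Y\in\sB$ and $\theta : g^*X' \to q^*Y$.
It is stable and compactly generated, its colimits and finite limits are formed componentwise, and a triple is compact exactly when $X'$ and $Y$ are \cite[Lem.~8, Prop.~13]{Tamme}.
Define colimit-preserving functors by
\[
  iX' = (X',0,0), \quad jY = (0,Y,0), \quad dX = (p^*X,f^*X,\mathrm{can}), \quad cW = \Cofib(\theta),
\]
where $X\in\sA$ and $\mathrm{can}$ is the isomorphism given by $\Delta$.
They all preserve compact objects.
For $W = (X',Y,\theta)$ there is a cofibre sequence
\begin{equation}\label{eq:triangle}
  jY \to W \to iX',
\end{equation}
and there are adjunctions \cite[Prop.~10]{Tamme}
\begin{equation}\label{eq:adj}
  \map_\sC(j(-),W) \simeq \map_\sB(-,Y), \qquad \map_\sC(W,i(-)) \simeq \map_{\sA'}(X',-).
\end{equation}

The functor $d$ is fully faithful, because $\sA'\times_{\sB'}\sB$ is the full subcategory of $\sC$ on which $\theta$ is invertible.
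Let $L : \sC \to \sQ = \sC/d\sA$ be the Verdier quotient.
By \cite[Thm.~2.1]{Neeman}, $\sQ$ is compactly generated, $L$ preserves compact objects, and $\sA^\omega \to \sC^\omega \to \sQ^\omega$ is exact.
Since $cd \simeq 0$, we have $c \simeq bL$ for a functor
\[ b : \sQ \to \sB' \]
which preserves colimits and compact objects.
All of this is functorial in $\Delta$.
\end{constr}

\begin{lem}\label{lem:defect}
For every localizing invariant $E$ there is a cofibre sequence, natural in $\Delta$,
\[ E(\sA) \to E(\sA')\times_{E(\sB')}E(\sB) \to \Fib\big(E(b) : E(\sQ) \to E(\sB')\big). \]
\end{lem}

\begin{proof}
Apply $E$ to the commutative diagram
\[ \begin{tikzcd}
  \sA \ar{r}{d}\ar{d} & \sC \ar{r}\ar{d}{\theta} & \sA'\times\sB \ar{d}{g^*\times q^*} \\
  \sB' \ar{r} & \Fun([1],\sB') \ar{r} & \sB'\times\sB',
\end{tikzcd} \]
whose lower row is the upper row for the constant square at $\sB'$.
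The right-hand horizontal arrows become invertible, since $\sB^\omega \to \sC^\omega \to \sA'^\omega$ is split exact by \eqref{eq:adj}.
So the first map of the lemma is the map from $E(\sA)$ to the pullback in the left-hand square.
Its cofibre is the fibre of the map between the horizontal cofibres of that square.
These cofibres are $E(\sQ)$ and $E(\sB')$, and the map is $E(b)$.
\end{proof}

\subsection{Maps in the quotient}

For $Y\in\sB$ and $X'\in\sA'$, consider the map
\[
  e : \map_\sB(Y,f^*p_*X') \to \map_{\sB'}(q^*Y,g^*X'), \qquad a \mapsto \ex\circ q^*(a).
\]
It is defined for any square, and is invertible if the square satisfies base change.

\begin{prop}\label{prop:key}
The map $e$ is isomorphic to the map induced by $b$ on $\map_\sQ(LjY,\Omega LiX')$.
\end{prop}

\begin{proof}
Let $rX'$ be the fibre of the morphism $(\varepsilon,0) : d(p_*X') \to iX'$.
Explicitly,
\[
  rX' = \big(\Fib(\varepsilon),\ f^*p_*X',\ \theta\big),
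  \qquad
  \theta : g^*\Fib(\varepsilon) \to g^*p^*p_*X' \simeq q^*f^*p_*X'.
\]
As $Ld \simeq 0$, we have $LrX' \simeq \Omega LiX'$.

For $X\in\sA$, the functor $\map_\sC(dX,-)$ takes $(\varepsilon,0)$ to the adjunction isomorphism $\map(X,p_*X') \simeq \map(p^*X,X')$, by full faithfulness of $d$ and \eqref{eq:adj}.
Hence $rX'$ is right orthogonal to $d\sA$, and $L$ does not change maps into it:
\[ \map_\sQ(LjY,LrX') \simeq \map_\sC(jY,rX') \simeq \map_\sB(Y,f^*p_*X'). \]
Finally $c(jY) = q^*Y$ and $c(rX') = \Cofib(\theta) \simeq g^*X'$, and the projection $q^*f^*p_*X' \to \Cofib(\theta)$ is $\ex$.
So $c$ takes the morphism $(0,a) : jY \to rX'$ to $\ex\circ q^*(a)$.
\end{proof}

For $X\in\sA$, the sequence \eqref{eq:triangle} with $W = dX$ gives two descriptions of one object of $\sQ$:
\begin{equation}\label{eq:z}
  zX := Ljf^*X \simeq \Omega Lip^*X.
\end{equation}
The images of $Lj$ and $Li$ generate $\sQ$ by \eqref{eq:triangle}, and the images of $f^*$ and $p^*$ generate $\sB$ and $\sA'$.
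Therefore $z$ takes any family of compact generators of $\sA$ to a family of compact generators of $\sQ$.
Likewise $bz \simeq q^*f^*$ takes it to a family of compact generators of $\sB'$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $X_1,X_2\in\sA^\omega$.
By \eqref{eq:z} and Proposition~\ref{prop:key}, with $Y = f^*X_1$ and $X' = p^*X_2$, the functor $b$ induces an isomorphism on $\map_\sQ(zX_1,zX_2)$.
Thus $b$ preserves colimits, takes a family of compact generators to a family of compact generators, and preserves their mapping spectra.
It is therefore an equivalence, and Lemma~\ref{lem:defect} finishes the proof.
\end{proof}

\section{Categorical pro-Milnor excision}\label{sec:pro}

\subsection{Transition maps}

If $u$ is a morphism of squares, we also write $u$ for its components and for the functors they induce on $\sC$ and $\sQ$.

\begin{lem}\label{lem:transition}
Let $u : \Delta_1 \to \Delta_2$ be a morphism of Milnor squares which factors through a square satisfying base change.
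For all $X_1,X_2\in\sA_1$, the vertical arrows of
\[ \begin{tikzcd}
  \pi_*\map_{\sQ_1}(zX_1,zX_2) \ar{r}{b}\ar{d}{u} & \pi_*\map_{\sB'_1}(bzX_1,bzX_2) \ar{d}{u} \\
  \pi_*\map_{\sQ_2}(zuX_1,zuX_2) \ar{r}{b} & \pi_*\map_{\sB'_2}(bzuX_1,bzuX_2)
\end{tikzcd} \]
induce zero on the kernels and on the cokernels of $b$.
\end{lem}

\begin{proof}
Put $Y = f^*X_1$ and $X' = p^*X_2$.
Any morphism of squares $u$ gives a transformation $\mu : up_* \to p_*u$, characterized by $\varepsilon\circ p^*\mu \simeq u\varepsilon$.
Let it act on the source of $e$ by $a \mapsto f^*\mu\circ u(a)$, and on the target by applying $u$.
The characterization of $\mu$ shows that this action commutes with $e$ and respects composition of morphisms of squares.
For the given $u$, the resulting morphism between the two maps $\pi_*(e)$ factors through the map $\pi_*(e)$ of the intermediate square.
That map is bijective, so the morphism is zero on kernels and cokernels.

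It remains to match this morphism with the displayed one.
Again by the characterization of $\mu$, applying $u$ to $d(p_*X') \to iX'$ gives the composite
\[ d(up_*X') \xrightarrow{d\mu} d(p_*uX') \to i(uX'). \]
Taking fibres over $i(uX')$ gives $\rho : u(rX') \to r(uX')$.
Its cofibre is $d(\Cofib\mu)$, so $L\rho$ is invertible.
Its $\sB$-component is $f^*\mu$, and $c\rho$ is the identity of $g^*uX'$.
Hence, under $L\rho$ and the isomorphisms of Proposition~\ref{prop:key} and \eqref{eq:z}, the displayed vertical arrows become the action just described.
\end{proof}

\subsection{Rings with many objects}

We recall Morita theory in a form suited to a fixed set $S$ of generators (see \cite{SS} and \cite[\S4.7.3]{HA}).
Let $\sM \simeq \Spt^{S\times S}$ be the $\infty$-category of colimit-preserving endofunctors of $\Spt^S$.
It is monoidal under composition, which is matrix multiplication.
A family $(D^\alpha)_{\alpha\in S}$ of compact generators of $\sD$ defines a functor $\Spt^S \to \sD$ whose right adjoint is conservative and preserves colimits.
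By the Barr--Beck--Lurie theorem,
\[ \sD \simeq \LMod_R(\Spt^S), \qquad R = \big(\map(D^\alpha,D^\beta)\big)_{\alpha,\beta} \in \Alg(\sM). \]
This is functorial: colimit-preserving functors under $\Spt^S$ correspond to extensions of scalars.
We write $E(R)$ for $E(\LMod_R(\Spt^S))$.
Homotopy groups, connectivity and truncations in $\sM$ are taken entrywise.

\begin{lem}\label{lem:trunc}
Let $\{\phi_n : R_n \to R'_n\}_n$ be a cofiltered system of maps of connective algebras in $\sM$.
Suppose $\{\pi_l\phi_n\}_n$ is invertible in $\Pro(\Ab^{S\times S})$ for every $l$.
Then $\{\tau_{\le k}\phi_n\}_n$ is invertible in $\Pro(\Alg(\sM))$ for every $k\ge0$.
\end{lem}

\begin{proof}
By induction on $k$, using the fibre sequences $\Sigma^k\pi_k \to \tau_{\le k} \to \tau_{\le k-1}$, the underlying map is invertible in $\Pro(\sM)$.

Let $\sM_k \subseteq \sM$ consist of the connective $k$-truncated matrices, with the truncated product.
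Then $\Alg(\sM_k)$ is the full subcategory of connective $k$-truncated algebras in $\Alg(\sM)$ \cite[\S2.2.1]{HA}.
The forgetful functor $U : \Alg(\sM_k) \to \sM_k$ is monadic.
If $T$ is its left adjoint, each $R\in\Alg(\sM_k)$ is thus naturally the realization of its free resolution $(TU)^{\bullet+1}R$.
Mapping spaces in $\Alg(\sM_k)$ are $k$-truncated, so this realization is the colimit of the finite diagram of face maps in degrees $\le k+1$.
Each term of that diagram is a functor of $UR$, and so takes $\{\tau_{\le k}\phi_n\}_n$ to a pro-isomorphism.
Levelwise finite colimits are colimits of pro-objects, and the claim follows.
\end{proof}

\begin{lem}\label{lem:conn}
For $R\in\Alg(\sM)$ connective and $k\ge0$, the fibre of $\K(R) \to \K(\tau_{\le k}R)$ is $(k+2)$-connective.
\end{lem}

\begin{proof}
For ring spectra this is Waldhausen's classical estimate; see \cite[Lem.~2.4]{LT} for its form in nonconnective K-theory.
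For a finite subset $S'\subseteq S$, let $R_{S'}$ be the endomorphism ring of the sum of the generators indexed by $S'$.
The category of compact $R$-modules is the filtered union of the categories of compact $R_{S'}$-modules, and $(\tau_{\le k}R)_{S'} \simeq \tau_{\le k}(R_{S'})$.
Since $\K$ preserves filtered colimits, the general case follows.
\end{proof}

\subsection{Pro-excision}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
The compact generators $zA_n^\alpha$ and $bzA_n^\alpha$ present the system $\{b_n : \sQ_n \to \sB'_n\}_n$ by a system of algebra maps $\{\phi_n : R_n \to R'_n\}_n$.
By Proposition~\ref{prop:key}, the entries of $R_n$ and $R'_n$ are the spectra \eqref{eq:entries}.

These spectra are connective.
Indeed, each has the form $\map_\sD(P,M)$ with $P$ projective in $\sD_{\ge0}$ and $M\in\sD_{\ge0}$.
For $s>0$, the object $\Sigma^sM$ is the realization of a simplicial object of $\sD_{\ge0}$ which vanishes in degree zero.
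Projectivity therefore gives $\pi_0\map(P,\Sigma^sM) = 0$.

An isomorphism of squares of pro-objects is an isomorphism of pro-objects in squares \cite[Prop.~5.3.5.15]{HTT}.
So by pro-base change, for each $n$ some transition map $\Delta_m \to \Delta_n$ factors through a square satisfying base change.
By Lemma~\ref{lem:transition}, it kills the kernel and cokernel of $\pi_*\phi_m$ in all entries at once.
Lemma~\ref{lem:trunc} now shows that $\{\tau_{\le k}\phi_n\}_n$ is a pro-isomorphism of algebras for each $k\ge0$.
Consequently $\{\Fib E(\tau_{\le k}\phi_n)\}_n \simeq 0$ for every $E$.

In case (iii) we have $\phi_n = \tau_{\le k}\phi_n$ for a fixed $k$, so $\{\Fib E(b_n)\}_n \simeq 0$.
In case (ii), Lemma~\ref{lem:conn} gives, for every $k\ge0$,
\[ \{\tau_{\le k}\Fib\K(b_n)\}_n \simeq \{\tau_{\le k}\Fib\K(\tau_{\le k}\phi_n)\}_n \simeq 0. \]
In both cases we conclude by Lemma~\ref{lem:defect}.
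\end{proof}

\section{Failure of strong pro-excision}\label{sec:counter}

We keep the notation of Theorem~\ref{thm:counter}.
Put $\Lambda = \bQ[t]$, so that $B = \Lambda\oplus\Lambda x$ and $A = \Lambda\oplus\Lambda tx$.

\subsection{Classes in high degree}

\begin{lem}\label{lem:class}
Let $m>n\ge1$ with $m$ odd.
There is a class in $\K_m(B)_\bQ$ which vanishes in $\K_m(B/t^nB)_\bQ$ and does not come from $\K_m(A)_\bQ$.
\end{lem}

\begin{proof}
Goodwillie's theorem \cite{Goodwillie} gives a natural isomorphism $\K_m(R,N)_\bQ \cong \HC_{m-1}(R,N)$ for a nilpotent ideal $N$ in a $\bQ$-algebra $R$.
We apply it to the split extensions $A \to \Lambda$, $B \to \Lambda$ and $B/t^nB \to \Lambda/t^n$, whose relative groups are compatible direct summands of the absolute groups.
It is then enough to find a class in $\ker(\HC_{m-1}(B) \to \HC_{m-1}(\Lambda))$ with the two corresponding properties.

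We compute with Connes' complex over $\bQ$ \cite[Thm.~2.1.5]{Loday}.
Since $m$ is odd, its term of degree $m-1$ is $B^{\otimes m}$ modulo cyclic permutations, with no sign.
The chain
\[ \xi = t^nx\otimes x\otimes\dots\otimes x \in B^{\otimes m} \]
is a cycle because $x^2=0$.
It maps to zero over $\Lambda$ and over $B/t^nB$.

Define a cyclically invariant map $\psi : B^{\otimes m} \to \Lambda$ by
\[ \psi\big((\lambda_1+\nu_1x)\otimes\dots\otimes(\lambda_m+\nu_mx)\big) = \nu_1\cdots\nu_m
   \qquad (\lambda_s,\nu_s\in\Lambda). \]
We claim that $\psi\partial=0$, where $\partial = \sum_{s=0}^m(-1)^s\partial_s$ is the Hochschild boundary.
As $\psi\partial$ is $\Lambda$-multilinear, it suffices to test it on tensors with $m+1$ entries from $\{1,x\}$.
Only tensors with exactly one entry $1$ can contribute.
Such a tensor has two nonzero faces, both equal to $x^{\otimes m}$.
They are either consecutive, or $\partial_0$ and $\partial_m$, and in both cases their signs are opposite.

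Thus $\psi$ is defined on $\HC_{m-1}(B)$.
It sends the image of $\HC_{m-1}(A)$ into $t^m\Lambda$, whereas $\psi(\xi) = t^n \notin t^m\Lambda$.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The ideal $t^nB$ is common to $A$ and $B$.
So the square of rings is a pullback of ring spectra, and $\Delta_n$ is a Milnor square \cite[Lem.~1.7]{LT}.
The system is projectively generated by the free module $A$.
The rings $B/t^nB$ are discrete, so the boundedness hypothesis of \cite[Thm.~3.5.11]{BKRS} holds, even levelwise.
Since $t^{n+1}B \subseteq t^nA \subseteq t^nB$, replacing $A/t^nB$ by $A/t^nA$ gives a pro-isomorphic system.
The new squares satisfy base change, because $t$ is a non-zero-divisor in both $A$ and $B$.
This verifies the hypotheses.

Now put
\[ G = \Cofib\big(\K(A) \to \K(B)\big), \qquad G_n = \Cofib\big(\K(A/t^nB) \to \K(B/t^nB)\big). \]
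The cofibre $F_n$ of the map from $\K(A)$ to the pullback in $\K(\Delta_n)$ is $\Fib(G \to G_n)$.
By Lemma~\ref{lem:class}, the map $\pi_*G \to \pi_*G_n$ is not injective for any $n$.
Hence the composite $\pi_*F_n \to \pi_*F_1 \to \pi_*G$ is nonzero for every $n$, and the pro-group $\{\bigoplus_s\pi_sF_n\}_n$ is nonzero.
In particular $\{F_n\}_n \not\simeq 0$ in $\Pro(\Spt)$.
The same pro-group is $\pi_0$ of the corresponding cofibre for $E = \bigoplus_s\Sigma^s\K$, which gives the last assertion.
\end{proof}

\begin{rem}
The difficulty in \cite{BKRS} lies in the proof of Lemma~3.5.13 there.
It applies a criterion for pro-equivalence of bounded rings \cite[3.5.2, 3.5.5]{BKRS} to the $\odot$-construction, whose mapping spaces are only known to be truncated as pro-spaces.
The homomorphism $A \to B$ above is finite and becomes invertible after inverting $t$.
So the pro-squares in \cite[Thms.~B(ii), C]{BKRS} must also be understood in the weak sense.
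\end{rem}

\end{document}
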